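\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weakstarto}{\stackrel{\ast}{\rightharpoonup}}

\begin{document}

\title{A short proof of contraction and global stability\\ in a free boundary model of cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fast reaction limit of a bulk-surface model for cell polarization is a nonlocal parabolic obstacle problem. Logioti, Niethammer, R\"oger and Vel\'azquez showed that this problem is contractive in $L^1$ and that, for a signal that is constant in time, its steady states are globally stable. We give a shorter proof, which treats finite and infinite cytosolic diffusion at once. It rests on a single dissipation inequality and an explicit Lyapunov functional. The proof also yields a rate of convergence, and shows that solutions of equal mass approach each other for time-dependent signals as well.
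\end{abstract}

\tableofcontents

\section{Introduction}

A cell polarizes when it turns a weak spatial bias in a chemical signal into a markedly uneven distribution of proteins on its membrane. This is an early step in directed cell motion, and many reaction-diffusion models have been proposed for it, see the review \cite{RE17}.

We are concerned with the model of Niethammer, R\"oger and Vel\'azquez \cite{NRV20}. The cell is a domain $\Omega\subset\R^3$ with membrane $\Gamma=\partial\Omega$. A protein occurs in an active and an inactive form on $\Gamma$ and in an inactive form in $\Omega$, and a signal $c=c(x,t)$ promotes its activation. When the main reaction rates, the cytosolic diffusivity and the total mass are of order $1/\eps$, the three rescaled concentrations $U_\eps,v_\eps,w_\eps$ solve
\begin{align}
 \partial_tU_\eps&=\Delta U_\eps+(c+r_\eps)v_\eps-a_4\xi_\eps &&\text{on }\Gamma_T,\label{e1}\\
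 \eps\partial_tv_\eps&=\eps\Delta v_\eps-(c+r_\eps)v_\eps+a_4\xi_\eps-a_5v_\eps+a_6w_\eps &&\text{on }\Gamma_T,\label{e2}\\
 \eps\partial_tw_\eps&=D\Delta w_\eps\ \text{ in }\Omega_T,\qquad D\partial_nw_\eps=a_5v_\eps-a_6w_\eps &&\text{on }\Gamma_T,\label{e3}
\end{align}
where
\[
 \xi_\eps=\frac{U_\eps}{\eps+U_\eps},\qquad r_\eps=\eps a_1+\frac{\eps a_2U_\eps}{\eps a_3+U_\eps}.
\]
For infinite cytosolic diffusion, $D=\infty$, the function $w_\eps$ depends on time only. Then \eqref{e3} is replaced by conservation of the total mass, that is by $\eps|\Omega|w_\eps'=\int_\Gamma(a_5v_\eps-a_6w_\eps)$.

With $g=c/(c+a_5)$, the limit $\eps\to0$ is the obstacle-type problem
\begin{align}
 &\partial_tu-\Delta u=-a_4(1-g)\xi+a_6gw &&\text{on }\Gamma_T,\label{p1}\\
 &u\ge0,\qquad 0\le\xi\le1,\qquad u\xi=u &&\text{on }\Gamma_T,\label{p2}\\
 &\Delta w=0\ \text{ in }\Omega_T,\qquad D\partial_nw=a_4(1-g)\xi-a_6gw &&\text{on }\Gamma_T.\label{p3}
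\end{align}
For $D=\infty$, \eqref{p3} is replaced by the requirement that $\alpha=a_6w$ depend on time only and that the right-hand side of \eqref{p1} have integral zero. Thus $\alpha$ is the multiplier that keeps the mass $m=\int_\Gamma u$ constant.

\medskip
Logioti, Niethammer, R\"oger and Vel\'azquez \cite{LNRV21} justified this limit. Their central result is that \eqref{p1}--\eqref{p3} is contractive in $L^1(\Gamma)$ and that, if $c=c(x)$, every solution converges to the unique steady state of the same mass \cite[Theorems 3.1, 3.2, 4.1--4.3]{LNRV21}. Later work deals with the behaviour of the free boundary \cite{LNRV23,LNRV24} and with localization for small mass \cite{FNV26,NRV26}. For contraction and stability we know of no proof other than the original one.

That proof treats $D=\infty$ and $D<\infty$ separately. It first represents the difference of the nonlocal terms of two solutions through the set $\{u_1+u_2>0\}$. For $D<\infty$ this brings in a family of Robin problems whose coefficient depends on the solutions and may vanish. One then needs their self-adjointness and a lower bound, which is derived from monotonicity in the coefficient, two Green functions and a quantitative boundary point argument. Stability is obtained from an analysis of the case of equality in the contraction estimate, together with a duality argument for the heat equation. The existence of steady states is taken from \cite{NRV20}.

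\medskip
Our proof needs neither these representation formulas nor the analysis of equality along limiting trajectories. With $s=a_4(1-g)\xi$, both problems take the form
\[
 \partial_tu-\Delta u=Ks-s,
\]
where the linear operator $K$ does not depend on the solution. It preserves integrals and satisfies $Ks\ge\kappa\int_\Gamma s$ for $s\ge0$. In words, what is deactivated is returned to the membrane, and a fixed fraction of it is spread evenly. There are then two steps.

First, we integrate the equation for $z=u_1-u_2$ over the set $\{u_1\ge u_2,\ \xi_1\ge\xi_2\}$. On this set the integral of $s_1-s_2$ is exactly $\int_\Gamma(s_1-s_2)_+$, and the contraction follows in three lines, with an explicit dissipation term. Second, for solutions of equal mass this dissipation compensates the only bad term in the $L^2$ energy estimate. Hence $\|z\|_{L^1}(\|z\|_{L^2}^2+C)$ is a strict Lyapunov functional.

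\medskip
Several ingredients are borrowed. From \cite{LNRV21} we take the use of the lemmas of Kato and Stampacchia, the solution operator of \eqref{p3}, the idea of bounding it from below, and the time shifts. Choosing the sign of $z$ on $\{z=0\}$ according to the monotone term is a familiar device of the $L^1$ theory that goes back to Brezis and Strauss \cite{BS73}. The lower bound for $K$ is Doeblin's condition from the theory of Markov chains, see \cite[Section 2]{CM}. We prove it by adapting to Robin conditions the barrier argument for the uniform Hopf lemma of Morel and Oswald, as given by Brezis and Cabr\'e \cite[Lemma 3.2]{BC98}. No result of \cite{LNRV21} or \cite{NRV20} is assumed.

\medskip
The paper is organized as follows. Section~\ref{s21} derives the limit problem. It is included for completeness and follows \cite{LNRV21}, with the two cases merged; the later proofs of contraction and stability do not depend on it. Section~\ref{s22} introduces $K$. In Section~\ref{s31} we prove contraction and uniqueness (Theorem~\ref{contraction}) and the monotonicity of steady states (Theorem~\ref{monotone}). Section~\ref{s32} contains the decay estimate (Theorem~\ref{decay}) and global stability (Theorem~\ref{stability}).

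\subsection{Notation and Assumptions}

\textbf{Notation:} We write $\Gamma_T=\Gamma\times(0,T)$, $\Omega_T=\Omega\times(0,T)$ and $y_\pm=\max\{\pm y,0\}$. The norm of $L^p(\Gamma)$ is $\|\cdot\|_p$, and $|A|$ is the area of $A\subset\Gamma$. We set $V_2(\Gamma_T)=L^2(0,T;H^1(\Gamma))\cap H^1(0,T;H^1(\Gamma)^*)$, which embeds into $C^0([0,T];L^2(\Gamma))$. The time shift is $(S_ty)(x,\tau)=y(x,t+\tau)$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line.

Let $X=H^1(\Omega)$ if $D<\infty$. If $D=\infty$, let $X$ be the subspace of constants and read $D\int_\Omega\nabla w\cdot\nabla\phi$ as zero. In both cases the weak form of the condition on $w$ is
\begin{equation}\label{weak}
 D\int_\Omega\nabla w\cdot\nabla\phi+a_6\int_\Gamma gw\phi=\int_\Gamma s\phi\qquad\text{for all }\phi\in X,
\end{equation}
with $s=a_4(1-g)\xi$. A \emph{solution} is a triple $(u,\xi,w)\in V_2(\Gamma_T)\times L^\infty(\Gamma_T)\times L^2(0,T;X)$ that satisfies \eqref{p1} weakly, \eqref{p2} almost everywhere and \eqref{weak} for almost all $t$. A \emph{global solution} is a solution for every $T$, and a \emph{steady state} is a solution that does not depend on time.

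\medskip
\textbf{Assumptions:} The domain $\Omega$ is bounded, and $\Gamma$ is connected and of class $C^3$. We assume $a_1,a_2\ge0$, $a_3,\dots,a_6>0$ and $1\le D\le\infty$. The signal $c$ is smooth and bounded with $c\ge c_0>0$, so that $0<g_0\le g<1$ for a constant $g_0$.

Connectedness of $\Gamma$ is used tacitly in \cite{LNRV21} and cannot be dropped: for constant $g$, every positive, locally constant $u$ gives a steady state. We denote by $\lambda>0$ the constant in Poincar\'e's inequality $\lambda\|y\|_2^2\le\|\nabla y\|_2^2$ for functions of mean zero on $\Gamma$.

\medskip
\textbf{Standard tools:} Besides classical facts on Laplace's equation we use the following.
\begin{itemize}
\item[(A)] (Stampacchia \cite[Theorem 4.4]{EG15}, Kato \cite{Ka72}.) Let $z\in W^{2,1}_2(\Gamma\times I)$. Then $\partial_tz=\Delta z=0$ almost everywhere in $\{z=0\}$. The function $\int_\Gamma z_+$ is absolutely continuous on $I$ with derivative $\int_{\{z>0\}}\partial_tz$, and $\int_{\{z>0\}}\Delta z\le0$ for almost all $t$.
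\item[(B)] (\cite[Theorem IV.9.1]{LSU68}, in local charts.) Let $y\in V_2(\Gamma_T)$ solve $\partial_ty-\Delta y=f$ with $f$ bounded. Then for $0<\delta<T$ and $1\le p<\infty$
\[
 \|y\|_{W^{2,1}_p(\Gamma\times(\delta,T))}\le C(p,\delta,T)\big(\|y(\cdot,0)\|_2+\|f\|_{L^\infty(\Gamma_T)}\big).
\]
For $p>2$ the embedding $W^{2,1}_p(\Gamma_1)\subset C^0(\Gamma\times[0,1])$ is compact.
\end{itemize}

\section{The fast reaction limit}

\subsection{Convergence to the obstacle-type problem}\label{s21}

\begin{theorem}\label{limit}
Let $(U_\eps,v_\eps,w_\eps)$ be nonnegative weak solutions of \eqref{e1}--\eqref{e3}. Assume that $U_\eps(\cdot,0)\to u_0$ in $L^2(\Gamma)$, and that $v_\eps(\cdot,0)$ and $w_\eps(\cdot,0)$ are bounded in $L^2(\Gamma)$ and $L^2(\Omega)$. Then, along a subsequence $\eps\to0$,
\[
 U_\eps\weakto u\ \text{ in }V_2(\Gamma_T),\qquad \xi_\eps\weakstarto\xi\ \text{ in }L^\infty(\Gamma_T),\qquad w_\eps\weakto w\ \text{ in }L^2(0,T;X),
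\]
where $(u,\xi,w)$ is a solution of \eqref{p1}--\eqref{p3} with $u(\cdot,0)=u_0$.
\end{theorem}

\begin{proof}
Test \eqref{e2} with $a_5v_\eps$ and \eqref{e3} with $a_6w_\eps$. The sum gives
\begin{multline*}
 \frac\eps2\frac d{dt}\Big(a_5\|v_\eps\|_2^2+a_6\int_\Omega w_\eps^2\Big)\\
 +a_6D\int_\Omega|\nabla w_\eps|^2+a_5c_0\|v_\eps\|_2^2+\|a_5v_\eps-a_6w_\eps\|_2^2\le a_4a_5\int_\Gamma v_\eps .
\end{multline*}
The last three terms on the left dominate $\gamma(\|v_\eps\|_2^2+\|w_\eps\|_{H^1(\Omega)}^2)$. By Young's inequality and integration in time, $v_\eps$ is bounded in $L^2(\Gamma_T)$ and $w_\eps$ in $L^2(0,T;X)$. By \eqref{e1}, $U_\eps$ is then bounded in $V_2(\Gamma_T)$.

Pass to weak limits $u,v,w,\xi$ along a subsequence. Then $u\ge0$, $0\le\xi\le1$ and $u(\cdot,0)=u_0$. The Aubin--Lions lemma gives $U_\eps\to u$ in $L^2(\Gamma_T)$, so the identity $U_\eps(1-\xi_\eps)=\eps\xi_\eps$ yields $u\xi=u$. Since $0\le r_\eps\le C\eps$, the weak formulations pass to the limit:
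\[
 \partial_tu-\Delta u=cv-a_4\xi,\qquad (c+a_5)v=a_4\xi+a_6w,\qquad D\int_\Omega\nabla w\cdot\nabla\phi=\int_\Gamma(a_5v-a_6w)\phi
\]
for all $\phi\in X$. Eliminating $v$ gives \eqref{p1} and \eqref{weak}.
\end{proof}

The further regularity of the limit is contained in Proposition~\ref{regularity}. If $u_0\ne0$, Theorem~\ref{contraction} shows that the whole family converges.

\subsection{Reduction to a nonlocal surface equation}\label{s22}

Fix $t$. For $s\in L^2(\Gamma)$, problem \eqref{weak} has a unique solution $w=Ws\in X$ by the Lax--Milgram lemma, and $\|Ws\|_{H^1(\Omega)}\le C\|s\|_2$. We define the linear operator
\[
 Ks:=a_6\,g\,Ws\quad\text{on }\Gamma .
\]
Both $W$ and $K$ depend on $t$ through $g$, but the constants below do not.

\begin{lemma}\label{operator}
There are $C,\kappa>0$ such that for all $s\in L^\infty(\Gamma)$:
\begin{enumerate}
\item[(i)] $\int_\Gamma Ks=\int_\Gamma s$;
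\item[(ii)] $Ws\ge0$ if $s\ge0$, and in general $|Ws|\le C\|s\|_\infty$;
\item[(iii)] $Ks\ge\kappa\int_\Gamma s$ if $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D=\infty$, then $Ks=g\int_\Gamma s/\int_\Gamma g$ and all claims are evident. Let $D<\infty$ and $w=Ws$. The choice $\phi=1$ in \eqref{weak} gives (i). If $s\ge0$, the choice $\phi=w_-$ gives $w\ge0$. Since $W(a_6g)=1$, it follows for every $s$ that $|w|\le\|s\|_\infty/(a_6g_0)$.

For (iii), fix a closed ball $B\subset\Omega$ and a smooth $\rho\ge0$ supported in $B$ with $\int_\Omega\rho=1$. Let $b\in C^2(\overline\Omega)$ solve
\[
 -D\Delta b=\rho\ \text{ in }\Omega,\qquad D\partial_nb+a_6b=0\ \text{ on }\Gamma,
\]
see \cite[Theorem 6.31]{GT01}. As $b$ is superharmonic and not constant, its minimum $\beta$ is attained on $\Gamma$, at a point where $\partial_nb<0$ by Hopf's lemma. The boundary condition gives $\beta>0$.

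Put $A(y,\phi)=D\int_\Omega\nabla y\cdot\nabla\phi+a_6\int_\Gamma y\phi$ and let $s\ge0$. Since $g\le1$ and $w\ge0$,
\[
 A(b,\phi)=\int_\Omega\rho\phi,\qquad A(w,\phi)\ge\int_\Gamma s\phi\qquad\text{for }0\le\phi\in H^1(\Omega).
\]
Harnack's inequality for the nonnegative harmonic function $w$ yields
\[
 \min_Bw\ge\gamma\int_\Omega\rho w=\gamma A(w,b)\ge\gamma\beta\int_\Gamma s .
\]
Let $\mu=\min_Bw/\max_{\overline\Omega}b$ and $y=w-\mu b$. Then $y_-=0$ on $B$, so $A(b,y_-)=0$ and
\[
 -A(y_-,y_-)=A(y,y_-)=A(w,y_-)\ge0 .
\]
Hence $y_-=0$, and $w\ge\mu\beta\ge(\gamma\beta^2/\max b)\int_\Gamma s$. As $g\ge g_0$, this proves (iii).
\end{proof}

\begin{proposition}\label{regularity}
Let $(u,\xi,w)$ be a solution and $s=a_4(1-g)\xi$. Then $w=Ws$ and
\begin{equation}\label{reduced}
 \partial_tu-\Delta u=Ks-s .
\end{equation}
The mass $m=\int_\Gamma u$ is constant, and $0\le w\le C$, $\|w(\cdot,t)\|_{H^1(\Omega)}\le C$ with $C$ independent of $t$ and $T$. Moreover $u\in W^{2,1}_p(\Gamma\times(\delta,T))$ for all $\delta>0$ and $1\le p<\infty$. For a global solution,
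\begin{equation}\label{uniform}
 \sup_{t\ge1}\|S_tu\|_{W^{2,1}_p(\Gamma_1)}<\infty ,
\end{equation}
and in particular $u$ is bounded on $\Gamma\times[1,\infty)$.
\end{proposition}

\begin{proof}
Equation \eqref{reduced} restates \eqref{p1} and \eqref{weak}. Since $0\le s\le a_4$, the bounds on $w$ follow from the properties of $W$, and $f=Ks-s$ is bounded and has integral zero. So the mass is constant and (B) applies. Testing with $y=u-m/|\Gamma|$ gives $\frac d{dt}\|y\|_2^2+\lambda\|y\|_2^2\le\|f\|_2^2/\lambda$. Thus $\|u(\cdot,t)\|_2$ is bounded uniformly in $t$, and (B) on the intervals $(t-1,t+1)$ gives \eqref{uniform}.
\end{proof}

For $D<\infty$ the function $w(\cdot,t)$ is harmonic with bounded Neumann data. It is therefore smooth in $\Omega$ and continuous on $\overline\Omega$ \cite{Ni11}; this will not be needed.

\begin{remark}
A solution exists for every $0\le u_0\in L^2(\Gamma)$. Indeed, with $\xi=u_+/(\eps+u_+)$ the right-hand side of \eqref{reduced} is globally Lipschitz in $u\in L^2(\Gamma)$, bounded uniformly in $\eps$, and nonnegative where $u\le0$. The resulting equation thus has a global nonnegative solution, and we can let $\eps\to0$ as in the proof of Theorem~\ref{limit}.
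\end{remark}

\section{The reduced model for finite and infinite cytosolic diffusion}

For two solutions $(u_k,\xi_k,w_k)$ with masses $m_k$, $k=1,2$, we write
\[
 z=u_1-u_2,\qquad \sigma=a_4(1-g)(\xi_1-\xi_2),\qquad M(t)=\int_\Gamma z_+(\cdot,t).
\]
Where $z>0$ we have $u_1>0$, hence $\xi_1=1\ge\xi_2$, and symmetrically where $z<0$. Together with \eqref{reduced} this gives
\begin{equation}\label{difference}
 \partial_tz-\Delta z=K\sigma-\sigma,\qquad z\sigma\ge0 .
\end{equation}
At each time we split $\Gamma$ into
\[
 P=\{z\ge0,\ \sigma\ge0\},\qquad N=\Gamma\setminus P .
\]
By \eqref{difference}, up to null sets, both $z$ and $\sigma$ are nonnegative on $P$ and nonpositive on $N$.

\subsection{Uniqueness of solutions}\label{s31}

\begin{theorem}[Contraction]\label{contraction}
For any two solutions, $M(t)=\int_\Gamma(u_1-u_2)_+$ is nonincreasing on $[0,T]$. More precisely, for almost all $t$,
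\begin{equation}\label{dissipation}
 M'\le-\kappa\Big(|N|\int_\Gamma\sigma_++|P|\int_\Gamma\sigma_-\Big).
\end{equation}
If $u_1\ge u_2$ at $t=0$, then $u_1\ge u_2$ for all times. If also $m_1>0$, then $\xi_1\ge\xi_2$ and $w_1\ge w_2$. In particular, initial data of positive mass determine $(u,\xi,w)$ uniquely.
\end{theorem}

\begin{proof}
By Proposition~\ref{regularity} and (A), $M$ is continuous on $[0,T]$ and absolutely continuous on each $[\delta,T]$. The sets $P$ and $\{z>0\}$ differ only within $\{z=0\}$, where $\partial_tz-\Delta z$ vanishes almost everywhere. So (A), \eqref{difference} and Lemma~\ref{operator}(i) give
\begin{align*}
 M'&\le\int_P(\partial_tz-\Delta z)=\int_P(K\sigma-\sigma)\\
 &=\int_PK\sigma_+-\int_PK\sigma_--\int_\Gamma\sigma_+\\
 &=-\int_NK\sigma_+-\int_PK\sigma_- .
\end{align*}
Now \eqref{dissipation} follows from Lemma~\ref{operator}(iii).

If $z\ge0$ initially, the monotonicity of $\int_\Gamma(u_2-u_1)_+$ shows that $z\ge0$ for all times. Then $M=m_1-m_2$ is constant, and \eqref{dissipation} gives $|P|\int_\Gamma\sigma_-=0$. But $P$ now contains $\{u_1>0\}$, which has positive area if $m_1>0$. Hence $\sigma\ge0$, that is $\xi_1\ge\xi_2$, and $w_1-w_2=W\sigma\ge0$.
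\end{proof}

Positive mass is needed for the uniqueness of $\xi$ and $w$: with $u=0$, every small constant $w\ge0$ and $\xi=a_6gw/(a_4(1-g))$ give a solution.

\begin{theorem}[Monotonicity]\label{monotone}
Let $c=c(x)$, and consider two steady states with $m_1\ge m_2$ and $m_1>0$. Then $u_1\ge u_2$, $\xi_1\ge\xi_2$ and $w_1\ge w_2$. In particular, there is at most one steady state of each positive mass.
\end{theorem}

\begin{proof}
Suppose that $z<0$ on a set of positive area. Since $\int_\Gamma z\ge0$, also $z>0$ on such a set, so $|N|,|P|>0$. As $M'=0$, \eqref{dissipation} gives $\sigma=0$. Then $\Delta z=0$ and $z$ is constant, a contradiction. Hence $z\ge0$, and Theorem~\ref{contraction} gives the rest.
\end{proof}

\subsection{Global stability of steady states}\label{s32}

In the next theorem the signal may depend on time.

\begin{theorem}\label{decay}
For any two global solutions of the same mass there is $C>0$ with
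\[
 \|u_1(\cdot,t)-u_2(\cdot,t)\|_1\le Ct^{-1/2}\qquad\text{for all }t>0 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{regularity} there is $R>0$ with $|z|\le R$ for $t\ge1$, and we consider only such times. Since $z$ has mean zero, $M=\int_Pz=-\int_Nz=\frac12\|z\|_1$. Therefore $|P|,|N|\ge M/R$, and \eqref{dissipation} gives
\begin{equation}\label{first}
 \kappa M\|\sigma\|_1\le-RM' .
\end{equation}
Let $Q=\|z\|_2^2$. We test \eqref{difference} with $z$ and use Poincar\'e's inequality, $z\sigma\ge0$ and $\|K\sigma\|_1\le\int_\Gamma K|\sigma|=\|\sigma\|_1$. This gives
\begin{equation}\label{second}
 Q'+2\lambda Q\le2\int_\Gamma zK\sigma\le2R\|\sigma\|_1 .
\end{equation}
By \eqref{first}, \eqref{second} and $M'\le0$, the function $E=M\,(Q+2R^2/\kappa)$ satisfies
\[
 E'\le MQ'+\frac{2R^2}\kappa M'\le-2\lambda MQ .
\]
Since $4M^2/|\Gamma|\le Q\le R^2|\Gamma|$, the quantities $E$ and $M$ are comparable and $E'\le-\gamma E^3$. Hence $M(t)\le CE(t)\le C(t-1)^{-1/2}$. For $t\le2$ it suffices to note that $M\le m_1$.
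\end{proof}

\begin{theorem}[Global stability]\label{stability}
Let $c=c(x)$ and let $(u,\xi,w)$ be a global solution of mass $m>0$. There is exactly one steady state $(u_*,\xi_*,w_*)$ of mass $m$. As $t\to\infty$, for every $1\le p<\infty$,
\begin{equation}\label{convergence}
 \begin{gathered}
 S_tu\weakto u_*\ \text{ in }W^{2,1}_p(\Gamma_1),\qquad S_t\xi\weakstarto\xi_*\ \text{ in }L^\infty(\Gamma_1),\\
 S_tw\weakstarto w_*\ \text{ in }L^\infty(0,1;X).
 \end{gathered}
\end{equation}
Moreover $u(\cdot,t)\to u_*$ uniformly on $\Gamma$, and $\|u(\cdot,t)-u_*\|_1\le Ct^{-1/2}$.
\end{theorem}

For $D=\infty$, the last convergence in \eqref{convergence} says that $S_t\alpha\weakstarto\alpha_*$ in $L^\infty(0,1)$.

\begin{proof}
We may assume $p>2$. Let $t_k\to\infty$. By Proposition~\ref{regularity} and (B), a subsequence of $S_{t_k}(u,\xi,w)$ converges in the sense of \eqref{convergence} to some $(\bar u,\bar\xi,\bar w)$, and $S_{t_k}u\to\bar u$ uniformly. The limit is a solution on $\Gamma_1$ of mass $m$, because the equations are linear except for $u\xi=u$, which is preserved by the uniform convergence.

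For $\tau\in[0,1]$, Theorem~\ref{decay} applied to $u$ and $S_\tau u$ gives $\bar u(\cdot,\tau)=\bar u(\cdot,0)$. So $(\bar u,\bar\xi,\bar w)(\cdot,\tau)$ is a steady state of mass $m$ for almost all $\tau$. By Theorem~\ref{monotone} there is only one such state $(u_*,\xi_*,w_*)$. The limit therefore does not depend on the sequence, which proves \eqref{convergence} and the uniform convergence. The rate is Theorem~\ref{decay} applied to $u$ and $u_*$.
\end{proof}

\begin{remark}
For $D=\infty$ the decay in Theorems~\ref{decay} and \ref{stability} is exponential. In this case $\|K\sigma\|_\infty\le C\|\sigma\|_1$, so \eqref{second} improves to $Q'+2\lambda Q\le CM\|\sigma\|_1$. By the Cauchy--Schwarz inequality $|P|,|N|\ge M^2/Q$, so \eqref{dissipation} gives $\kappa M^2\|\sigma\|_1\le-QM'$. With $\theta=C/\kappa$ we obtain $(QM^\theta)'\le-2\lambda QM^\theta$ as long as $M>0$. Since $M^2\le|\Gamma|Q$, it follows that $M(t)\le Ce^{-2\lambda t/(2+\theta)}$.
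\end{remark}

\end{document}
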